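\documentclass{amsart}

\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\Cb{{\overline C}}

\begin{document}

\title{Reverse Majorization for Spherical Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which Heckman--Opdam hypergeometric functions with real spectral parameter are monotone with respect to majorization in the space variable, for every root system and all positive multiplicities. For dominant $\lambda$, the function $F_{k,\lambda}$ is increasing exactly when $\lambda-\rho$ is dominant, and decreasing exactly when $\rho-\lambda$ is dominant. Both statements follow from an inequality for the Opdam--Cherednik kernel that holds for all dominant $\lambda$. We prove the corresponding classification for Hall--Littlewood polynomials of every reduced root system and for Macdonald polynomials of type $A$. In particular, we find the exact region on which the majorization inequalities for Macdonald polynomials hold in reverse.
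\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $N$ and parameters $q,t\in(0,1)$. For partitions $\lambda,\mu$ of the same size with at most $N$ parts, write $\lambda\succeq\mu$ when $\lambda_1+\dots+\lambda_j\ge\mu_1+\dots+\mu_j$ for every $j$. This is the \emph{majorization} order. Let $P_\lambda$ be the Macdonald polynomial, and normalize it at the principal specialization:
\[
\Omega_\lambda(x_1,\dots,x_N)=\frac{P_\lambda(x_1,\dots,x_N;q,t)}{P_\lambda(1,t,\dots,t^{N-1};q,t)}.
\]
We begin from the following theorem of McSwiggen and Sahi \cite{MS1}, which deforms the Schur polynomial inequality of Cuttler--Greene--Skandera \cite{CGS} and Sra \cite{Sra}.

\begin{theorem}\label{thm:MS}
We have $\lambda\succeq\mu$ if and only if $\Omega_\lambda(x)\ge\Omega_\mu(x)$ at every point
\[
x=(q^{-\nu_1},\,tq^{-\nu_2},\,\dots,\,t^{N-1}q^{-\nu_N}),\qquad \nu_1\ge\dots\ge\nu_N \textrm{ integers}.
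\]
\end{theorem}

Inequalities of this kind were placed in a geometric setting by McSwiggen and Novak \cite{MN}. They showed that spherical functions on symmetric spaces increase with respect to Weyl group majorization in the spectral parameter. They also conjectured the same for Heckman--Opdam hypergeometric functions, and asked whether there is an underlying monotonicity property of Macdonald polynomials. McSwiggen and Sahi \cite{MS2} proved the conjecture and extended Theorem \ref{thm:MS} to other root systems. Their main tool is a positive integral representation, of which Langen \cite{Langen} has given a second construction.

In each of these results, monotonicity is deduced from convexity. For Macdonald polynomials the convexity is obtained only at lattice points, and the inequality is known to fail at some other positive points \cite{CKS}. In this paper we determine exactly where it holds, and we find a second region on which \emph{all} of the inequalities are reversed. Since Macdonald polynomials are symmetric in their label and their argument, the continuous form of this question asks when a spherical function is monotone in the \emph{space} variable. We answer that question for every root system. Convexity cannot produce reversed inequalities, and we use comparison principles in its place.

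We proceed as follows.

Section \ref{sec:macdonald} deals with Macdonald polynomials of type $A$ (Theorem \ref{thm:macdonald}). We take this case first because an explicit coupling of two random walks is available, which makes the mechanism easy to see.

Section \ref{sec:HO} contains our main result (Theorem \ref{thm:main}), the classification of monotone Heckman--Opdam hypergeometric functions. We derive it from an inequality for the Opdam--Cherednik kernel (Theorem \ref{thm:kernel}), and then apply it to symmetric spaces. One consequence is that Harish-Chandra's function $\Xi$ decreases with respect to majorization.

Section \ref{sec:conjecture} formulates the expected statement for Macdonald polynomials of any reduced root system. We prove it for Weyl characters and for Hall--Littlewood polynomials, which include the spherical functions of split $p$-adic groups. We have not been able to prove it in general. We also do not settle the harder problem of finding positive product formulas for the functions studied here; see \cite{RV} for that problem.

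\section{Macdonald polynomials}
\label{sec:macdonald}

In this section, all partitions have at most $N$ parts. A function $f$ on a partially ordered set is called increasing if $f(\lambda)\ge f(\mu)$ whenever $\lambda$ lies above $\mu$, and decreasing if $-f$ is increasing. Our goal is the following classification.

\begin{theorem}\label{thm:macdonald}
Let $x_1\ge\dots\ge x_N>0$. With respect to majorization, the function $\lambda\mapsto\Omega_\lambda(x)$ is
\begin{enumerate}
\item increasing if and only if $x_{i+1}\le tx_i$ for all $i$;
\item decreasing if and only if $x_{i+1}\ge tx_i$ for all $i$.
\end{enumerate}
\end{theorem}

We first isolate a lemma that will be used again in Section \ref{sec:conjecture}. Let $\Phi$ be a root system in a Euclidean space $V$, with simple roots $\alpha_1,\dots,\alpha_r$ and open dominant chamber $C$. Fix $\rho\in V$. Let $\Lambda\subset\Cb$ be a countable set with a partial order, such that $\lambda-\mu$ is a nonnegative combination of simple roots whenever $\lambda$ lies above $\mu$. Let
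\[
Df(\lambda)=\sum_{\nu\in\Lambda}p(\lambda,\nu)f(\nu)
\]
be a Markov operator with finitely many transitions from each point. We call $D$ \emph{monotone} if it maps increasing functions to increasing functions.

\begin{lemma}\label{lem:transfer}
Let $D$ be monotone. Suppose that for each $\xi\in C$ we have a positive function $f_\xi$ on $\Lambda$ with $Df_\xi=E(\xi)f_\xi$, and that:
\begin{enumerate}
\item $e^{-\langle\xi-\rho,\lambda\rangle}f_\xi(\lambda)$ lies between two positive constants depending on $\xi$, and has a limit $c(\xi)$ as $\min_i\langle\alpha_i,\lambda\rangle\to\infty$;
\item $E(\xi-\varepsilon\alpha_i)<E(\xi)$ for each $i$ and all sufficiently small $\varepsilon>0$.
\end{enumerate}
Then $f_\xi$ is increasing if $\xi-\rho\in\Cb$, and decreasing if $\rho-\xi\in\Cb$.
\end{lemma}

\begin{proof}
We use a Doob transform. Let $(Y_n)$ be the Markov chain started at $\lambda$ with transition probabilities $p(\mu,\nu)f_\xi(\nu)/(E(\xi)f_\xi(\mu))$. For any function $g$ on $\Lambda$,
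\begin{equation}\label{eqn:doob}
E(\xi)^{-n}D^ng(\lambda)=f_\xi(\lambda)\,\E\left[\frac{g(Y_n)}{f_\xi(Y_n)}\right].
\end{equation}
Choose $\varepsilon$ as in (ii) with $\xi-\varepsilon\alpha_i\in C$, and take $g=f_{\xi-\varepsilon\alpha_i}$. The left side of (\ref{eqn:doob}) tends to zero, so (i) gives $\E\,e^{-\varepsilon\langle\alpha_i,Y_n\rangle}\to0$. Hence $\min_i\langle\alpha_i,Y_n\rangle\to\infty$ in probability.

Now take $g(\lambda)=e^{\langle\xi-\rho,\lambda\rangle}$. By (i) and bounded convergence, (\ref{eqn:doob}) gives
\[
f_\xi=c(\xi)\lim_{n\to\infty}E(\xi)^{-n}D^ng .
\]
The function $g$ is increasing if $\xi-\rho\in\Cb$ and decreasing if $\rho-\xi\in\Cb$. The operator $D$ preserves both properties, and the lemma follows.
\end{proof}

The Markov operator for Macdonald polynomials comes from the Pieri rule \cite[ch.~VI, \S6]{Mac}. With $z_i=q^{\lambda_i}t^{N-i}$, this rule reads
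\begin{equation}\label{eqn:pieri}
(x_1+\dots+x_N)\,\Omega_\lambda(x)=\sum_{i=1}^NA_i(\lambda)\,\Omega_{\lambda+e_i}(x),\qquad A_i(\lambda)=\prod_{l\ne i}\frac{tz_i-z_l}{z_i-z_l}.
\end{equation}
Put $\kappa=-\log t$ and $y_i=-\log z_i$, so that $y_i-y_{i+1}\ge\kappa$. Then
\begin{equation}\label{eqn:ab}
A_i(\lambda)=\prod_{l>i}a(y_i-y_l)\prod_{l<i}b(y_l-y_i),\qquad a(s)=\frac{1-te^{-s}}{1-e^{-s}},\quad b(s)=\frac{t-e^{-s}}{1-e^{-s}}.
\end{equation}
Thus $A_i(\lambda)\ge0$, with equality exactly when $\lambda+e_i$ is not a partition. Evaluating (\ref{eqn:pieri}) at $(1,t,\dots,t^{N-1})$ shows that $\sum_iA_i(\lambda)$ equals $[N]=1+t+\dots+t^{N-1}$. We therefore have a Markov operator
\[
Df(\lambda)=\frac1{[N]}\sum_{i=1}^NA_i(\lambda)f(\lambda+e_i).
\]

\begin{proposition}\label{prop:pieri}
The operator $D$ is monotone with respect to majorization.\footnote{Stochastic monotonicity in the majorization order was studied by Bufetov and Gorin \cite{BG} for the chain on the Young graph that removes a box.}
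\end{proposition}

\begin{proof}
Write $\sigma_j(\lambda)=\lambda_1+\dots+\lambda_j$ and $S_j=A_1+\dots+A_j$. Let $\lambda\succeq\mu$. We first show that
\begin{equation}\label{eqn:flux}
\sigma_j(\lambda)=\sigma_j(\mu)\quad\Longrightarrow\quad S_j(\lambda)\ge S_j(\mu).
\end{equation}
For $s>\kappa$ we have
\[
\log a(s)=\sum_{m\ge1}\frac{1-t^m}{m}e^{-ms},\qquad \log b(s)=\log t-\sum_{m\ge1}\frac{t^{-m}-1}{m}e^{-ms}.
\]
So $a$ is log-convex and $b$ is log-concave on $[\kappa,\infty)$.

Suppose $\sigma_j(\lambda)=\sigma_j(\mu)$, where we may assume $j<N$. Then the first $j$ parts of $\lambda$ majorize those of $\mu$, and the same is true of the last $N-j$ parts. Both relations pass to the corresponding variables $y_l$. In particular $\lambda_j\ge\lambda_{j+1}\ge\mu_{j+1}$, so
\[
\nu=(\lambda_1,\dots,\lambda_j,\mu_{j+1},\dots,\mu_N)
\]
is a partition.

For $i\le j$, the variables $y_l$ with $l>j$ enter (\ref{eqn:ab}) only through $\prod_{l>j}a(y_i-y_l)$. Karamata's inequality gives $A_i(\lambda)\ge A_i(\nu)$, and so $S_j(\lambda)\ge S_j(\nu)$. For $i>j$, the variables $y_l$ with $l\le j$ enter only through $\prod_{l\le j}b(y_l-y_i)$. The same inequality gives $A_i(\nu)\le A_i(\mu)$. Since the sum of all the $A_i$ is constant, $S_j(\nu)\ge S_j(\mu)$. This proves (\ref{eqn:flux}).

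Now let $\theta$ be uniformly distributed between $0$ and $[N]$. Obtain $\lambda'$ from $\lambda$ by adding a box in the first row $i$ with $S_i(\lambda)\ge\theta$. Obtain $\mu'$ from $\mu$ by the same rule and the same $\theta$. Then $Df(\lambda)=\E f(\lambda')$ and $Df(\mu)=\E f(\mu')$. Moreover,
\[
\sigma_j(\lambda')-\sigma_j(\mu')=\sigma_j(\lambda)-\sigma_j(\mu)+\mathbf 1_{\theta\le S_j(\lambda)}-\mathbf 1_{\theta\le S_j(\mu)}.
\]
This is nonnegative if $\sigma_j(\lambda)>\sigma_j(\mu)$, and by (\ref{eqn:flux}) it is also nonnegative if $\sigma_j(\lambda)=\sigma_j(\mu)$. Hence $\lambda'\succeq\mu'$, which proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:macdonald}]
We use the tableau formula $P_\lambda(x)=\sum_T\psi_Tx^T$ \cite[ch.~VI, \S\S6--7]{Mac}. The weight $\psi_T$ is the product, over the $N$ horizontal strips $\nu/\mu$ of $T$, of
\[
\prod_{1\le i\le j<N}\frac{h(q^{\mu_i-\mu_j}t^{j-i})\,h(q^{\nu_i-\nu_{j+1}}t^{j-i})}{h(q^{\nu_i-\mu_j}t^{j-i})\,h(q^{\mu_i-\nu_{j+1}}t^{j-i})},\qquad h(u)=\frac{(tu;q)_\infty}{(qu;q)_\infty}.
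\]
The function $h$ is positive and continuous on $[0,1]$, so $0<\psi_T\le K$ for a constant $K=K(N,q,t)$.

A tableau of shape $\lambda$ is determined by the numbers $n_{il}$ of entries $l$ in row $i$, for $i<l$. We have $x^T=x^\lambda\prod_{i<l}(x_l/x_i)^{n_{il}}$. The tableau with all $n_{il}=0$ has weight $1$, so
\begin{equation}\label{eqn:rough}
1\le x^{-\lambda}P_\lambda(x)\le K(1+|\lambda|)^{N^2}.
\end{equation}
If $x_1>\dots>x_N$, the upper bound improves to $K\prod_{i<l}(1-x_l/x_i)^{-1}$. As all the gaps $\lambda_i-\lambda_{i+1}$ tend to infinity, any fixed array $(n_{il})$ eventually defines a tableau, and its weight converges. By dominated convergence, $x^{-\lambda}P_\lambda(x)$ then converges as well.

Apply these facts to $x$ and to $(1,t,\dots,t^{N-1})$. They give hypothesis (i) of Lemma \ref{lem:transfer} for
\[
f_\xi(\lambda)=\Omega_\lambda(e^{\xi_1},\dots,e^{\xi_N}),\qquad \rho=(0,-\kappa,\dots,-(N-1)\kappa).
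\]
By (\ref{eqn:pieri}), the eigenvalue is $E(\xi)=\sum_ie^{\xi_i}/[N]$, which satisfies hypothesis (ii). Lemma \ref{lem:transfer} and Proposition \ref{prop:pieri} prove both ``if'' statements when the $x_i$ are distinct. The general case follows by continuity.

For the converse, fix $i$ and choose a partition $\mu$ such that $\lambda=\mu+e_i-e_{i+1}$ is also a partition. Then $n\lambda\succeq n\mu$ for all $n$, and by (\ref{eqn:rough}),
\[
\lim_{n\to\infty}\left(\frac{\Omega_{n\lambda}(x)}{\Omega_{n\mu}(x)}\right)^{1/n}=\frac{tx_i}{x_{i+1}}.
\]
This limit must be at least $1$ in case (i) and at most $1$ in case (ii).
\end{proof}

\section{Hypergeometric functions and symmetric spaces}
\label{sec:HO}

We now turn to arbitrary root systems. The partition $\lambda$ of the previous section becomes a continuous space variable, and the coupling is replaced by a maximum principle for a system of differential equations.

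\subsection{Background on hypergeometric functions}

Let $\Phi$ be a crystallographic root system spanning $V$, not necessarily reduced. Write $W$ for its Weyl group, $\Phi^+$ for the positive roots, $\alpha_1,\dots,\alpha_r$ for the simple roots, and $C$ for the open dominant chamber. We use the terminology of \cite{MN}.

\begin{definition}\normalfont
For $x,y\in V$, write $x\succeq y$ if $y$ belongs to the convex hull of $Wx$. A function $F$ on $V$ is $W$-\emph{convex} if $x\succeq y$ implies $F(x)\ge F(y)$. It is $W$-\emph{concave} if $-F$ is $W$-convex.
\end{definition}

For $x,y\in\Cb$, we have $x\succeq y$ exactly when $x-y$ is a nonnegative combination of simple roots. Integrating along the segment from $y$ to $x$ shows that a smooth $W$-invariant function is $W$-convex if its gradient maps $\Cb$ into $\Cb$.

Let $k$ be a $W$-invariant function on $\Phi$ with all $k_\alpha>0$, and put $\rho=\frac12\sum_{\alpha\in\Phi^+}k_\alpha\alpha$. The Cherednik operators are
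\[
D_\xi f(x)=\partial_\xi f(x)+\sum_{\alpha\in\Phi^+}k_\alpha\langle\alpha,\xi\rangle\frac{f(x)-f(s_\alpha x)}{1-e^{-\langle\alpha,x\rangle}}-\langle\rho,\xi\rangle f(x),\qquad\xi\in V.
\]

\begin{definition}\normalfont
For $\lambda\in V$, the \emph{Opdam--Cherednik kernel} $G_\lambda$ is the smooth function on $V$ with $G_\lambda(0)=1$ and $D_\xi G_\lambda=\langle\lambda,\xi\rangle G_\lambda$ for all $\xi$. The \emph{Heckman--Opdam hypergeometric function} is
\[
F_\lambda(x)=F_{k,\lambda}(x)=\frac1{|W|}\sum_{w\in W}G_\lambda(wx).
\]
\end{definition}

The kernel exists, is unique, and is analytic in $(\lambda,x)$ \cite{Op}. Since $F_{w\lambda}=F_\lambda$, it is enough to consider $\lambda\in\Cb$. We will use four known facts.

\renewcommand{\labelenumi}{(F\arabic{enumi})}
\begin{enumerate}
\item For $\lambda\in V$, the function $G_\lambda$ is strictly positive \cite{Sch}.

\item Let $L=\Delta+\sum_{\alpha\in\Phi^+}k_\alpha\coth\frac{\langle\alpha,x\rangle}2\,\partial_\alpha$. The sum of the operators $D_\xi^2$ over an orthonormal basis is the $W$-equivariant operator \cite{Sch}
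\[
f\mapsto Lf(x)+|\rho|^2f(x)-\sum_{\alpha\in\Phi^+}\frac{k_\alpha|\alpha|^2}{4\sinh^2(\langle\alpha,x\rangle/2)}\big(f(x)-f(s_\alpha x)\big).
\]
In particular, $LF_\lambda=(|\lambda|^2-|\rho|^2)F_\lambda$.

\item For $\lambda\in\Cb$, the ratio of $F_\lambda(x)$ to $e^{\langle\lambda-\rho,x\rangle}\prod_\alpha(1+\langle\alpha,x\rangle)$ lies between two positive constants on $\Cb$. The product is over the indivisible positive roots orthogonal to $\lambda$. See \cite[Remark 3.1]{Sch} and \cite[Theorem 3.4]{NPP}.

\item For $\lambda\in C$ outside a countable union of hyperplanes, $\nabla\log F_\lambda(x)\to\lambda-\rho$ as $\min_i\langle\alpha_i,x\rangle\to\infty$. This follows by termwise differentiation of the Harish-Chandra expansion \cite[Part I, ch.~4]{HS}, whose leading term is a positive multiple of $e^{\langle\lambda-\rho,x\rangle}$.
\end{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}

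\subsection{An inequality for the Opdam--Cherednik kernel}

By (F1), the numbers $p_w(x)=G_\lambda(wx)/(|W|F_\lambda(x))$ form a probability distribution on $W$. Consider the linear operator
\[
M_\lambda(x)=\sum_{w\in W}p_w(x)\,w^{-1}
\]
on $V$. It is related to $F_\lambda$ by the following identity, a form of which appears in \cite{Sch}:
\begin{equation}\label{eqn:gradient}
\nabla\log F_\lambda(x)=M_\lambda(x)(\lambda-\rho).
\end{equation}
To verify it, write $|W|\,\partial_\xi F_\lambda(x)=\sum_w(\partial_{w\xi}G_\lambda)(wx)$ and insert the equation defining $G_\lambda$. Using $(1-e^{-s})^{-1}+(1-e^s)^{-1}=1$, we find for each root $\alpha$ that
\[
\sum_{w\in W}\langle\alpha,w\xi\rangle\frac{G_\lambda(wx)-G_\lambda(s_\alpha wx)}{1-e^{-\langle\alpha,wx\rangle}}=\sum_{w\in W}\langle\alpha,w\xi\rangle G_\lambda(wx).
\]
Hence $|W|\,\partial_\xi F_\lambda(x)=\sum_w\langle\lambda+\rho-2\rho,w\xi\rangle G_\lambda(wx)$, which is (\ref{eqn:gradient}).

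Every $w\ne1$ moves the dominant chamber to a different chamber, and every $w$ has positive weight in $M_\lambda(x)$. Nevertheless, the average preserves the dominant chamber.

\begin{theorem}\label{thm:kernel}
For all $\lambda,x\in\Cb$, the operator $M_\lambda(x)$ maps $\Cb$ into $\Cb$. Equivalently,
\[
\sum_{w\in W}\langle\eta,w\alpha_i\rangle\,G_\lambda(wx)\ge0\qquad\textrm{for all }\lambda,x,\eta\in\Cb\textrm{ and all }i.
\]
\end{theorem}

The proof follows the pattern of Weinberger's maximum principle for systems with an invariant convex set \cite{Wein}. For $x\in C$, define the positive semidefinite bilinear form
\[
B_x(u,v)=\sum_{\beta\in\Phi^+}m_\beta(x)\langle\beta,u\rangle\langle\beta,v\rangle,\qquad m_\beta(x)=\frac{k_\beta}{2\sinh^2(\langle\beta,x\rangle/2)}.
\]
The invariance that we need is the following.

\begin{lemma}\label{lem:sign}
If $x\in C$, $u\in\Cb$ and $\langle u,\alpha_i\rangle=0$, then $B_x(u,\alpha_i)\le0$.
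\end{lemma}

\begin{proof}
Roots that are proportional or orthogonal to $\alpha_i$ contribute zero. The other positive roots come in pairs $\{\beta,s_i\beta\}$, where $s_i=s_{\alpha_i}$ and $\langle\beta,\alpha_i\rangle>0$. Since $s_iu=u$, such a pair contributes
\[
\big(m_\beta(x)-m_{s_i\beta}(x)\big)\langle\beta,u\rangle\langle\beta,\alpha_i\rangle .
\]
We have $k_\beta=k_{s_i\beta}$ and $\langle\beta,x\rangle>\langle s_i\beta,x\rangle>0$. So the first factor is negative, while the other two are nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
By continuity in $\lambda$, we may assume that $\lambda\in C$, that (F4) holds, and that $\lambda-\rho$ has trivial stabilizer in $W$. Fix $\eta\in\Cb$. Write $F=F_\lambda$ and $E=|\lambda|^2-|\rho|^2$, and set
\[
U(x)=F(x)M_\lambda(x)\eta=\frac1{|W|}\sum_{w\in W}G_\lambda(wx)\,w^{-1}\eta .
\]
This function is smooth and satisfies $U(wx)=wU(x)$. In particular,
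\[
U(x)-U(s_\alpha x)=\frac{2\langle\alpha,U(x)\rangle}{|\alpha|^2}\,\alpha .
\]
Each function $x\mapsto G_\lambda(wx)$ is an eigenfunction of the operator in (F2), with eigenvalue $|\lambda|^2$. Therefore, for any fixed $\xi\in V$,
\begin{equation}\label{eqn:system}
(L-E)\langle U,\xi\rangle(x)=B_x(U(x),\xi),\qquad x\in C.
\end{equation}
Let $d(x)$ be the distance from $U(x)$ to $\Cb$. We must show that $d=0$ on $\Cb$.

We first control $d$ at infinity. We have $d/F\le|\eta|$ everywhere. By (\ref{eqn:gradient}) and (F4),
\[
\sum_{w\in W}p_w(x)\langle w^{-1}(\lambda-\rho),\lambda-\rho\rangle\to|\lambda-\rho|^2
\]
as $\min_i\langle\alpha_i,x\rangle\to\infty$. The inner product is strictly less than $|\lambda-\rho|^2$ unless $w=1$, so $p_1(x)\to1$. Hence $M_\lambda(x)\eta\to\eta$, and
\begin{equation}\label{eqn:deep}
d(x)/F(x)\to0\qquad\textrm{as }\min_i\langle\alpha_i,x\rangle\to\infty .
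\end{equation}

Near the walls we use a barrier. If $\sigma$ is a unit vector in $\partial C$, then $\langle\lambda,\sigma\rangle<|\lambda|$. So there is a $\mu\in C$, close to $|\lambda|\sigma$, with $|\mu|<|\lambda|$ and $\langle\mu-\lambda,\sigma\rangle>0$. By compactness, there are a number $\delta>0$ and a nonempty finite set of points $\mu_j\in C$ with $|\mu_j|<|\lambda|$, such that
\[
\max_j\,\langle\mu_j-\lambda,x\rangle\ge\delta|x|\quad\textrm{whenever }x\in\Cb\textrm{ and }\min_i\,\langle\alpha_i,x\rangle\le\delta|x|.
\]
Put $H=\sum_jF_{\mu_j}$. By (F3), $H/F\to\infty$ as $|x|\to\infty$ in this region. Together with (\ref{eqn:deep}), this gives
\begin{equation}\label{eqn:infinity}
\limsup_{x\in\Cb,\ |x|\to\infty}\frac{d(x)-\varepsilon H(x)}{F(x)}\le0\qquad\textrm{for every }\varepsilon>0.
\end{equation}

Suppose now that $d$ does not vanish identically on $\Cb$. For small $\varepsilon$, the function $(d-\varepsilon H)/F$ takes a positive value. By (\ref{eqn:infinity}), it attains a positive maximum $m$ at some $x_0\in\Cb$. Then $d_0=d(x_0)>0$. Let $u$ be the point of $\Cb$ nearest to $U(x_0)$, and write
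\[
U(x_0)=u-d_0\xi,\qquad|\xi|=1.
\]
By the characterization of the projection onto a convex cone, $\xi$ belongs to the dual cone and is orthogonal to $u$. That is,
\begin{equation}\label{eqn:moreau}
\xi=\sum_ic_i\alpha_i,\qquad c_i\ge0,\qquad c_i\langle u,\alpha_i\rangle=0\ \textrm{ for all }i.
\end{equation}

The point $x_0$ may lie on a wall. Let $J=\{i:\langle\alpha_i,x_0\rangle=0\}$. The stabilizer $W_J$ of $x_0$ is generated by the $s_i$ with $i\in J$. We claim that $W_J$ fixes $\xi$. For $i\in J$, equivariance gives $\langle U(x_0),\alpha_i\rangle=0$, so
\[
\langle u,\alpha_i\rangle=d_0\langle\xi,\alpha_i\rangle .
\]
If $c_i>0$, the left side vanishes by (\ref{eqn:moreau}). If $c_i=0$, the right side is nonpositive because distinct simple roots have nonpositive inner products, while the left side is nonnegative. In both cases $\langle\xi,\alpha_i\rangle=0$, which proves the claim.

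Consider the smooth $W_J$-invariant function
\[
\psi=-\langle U,\xi\rangle-\varepsilon H-mF .
\]
Since $\xi$ is a unit vector in the dual cone, $-\langle U,\xi\rangle\le d$, with equality at $x_0$. Thus $\psi\le0$ on $\Cb$ and $\psi(x_0)=0$. The set $W_J\Cb$ is a neighborhood of $x_0$, so $x_0$ is a local maximum of $\psi$ in $V$.

If a root $\alpha$ vanishes at $x_0$, then $\psi$ is $s_\alpha$-invariant. In that case $\coth(\langle\alpha,x\rangle/2)\,\partial_\alpha\psi(x)$ tends to $2|\alpha|^{-2}\partial_\alpha^2\psi(x_0)\le0$ as $x\to x_0$. The other first-order terms of $L\psi$ tend to zero, and $\Delta\psi(x_0)\le0$. Therefore
\begin{equation}\label{eqn:upper}
\lim_{x\to x_0,\ x\in C}(L-E)\psi(x)\le0 .
\end{equation}

On the other hand, (\ref{eqn:system}) and (F2) give
\begin{equation}\label{eqn:lower}
(L-E)\psi(x)=-B_x(U(x),\xi)+\varepsilon\sum_j(|\lambda|^2-|\mu_j|^2)F_{\mu_j}(x).
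\end{equation}
The roots that vanish at $x_0$ are orthogonal to $\xi$, so the linear form $B_x(\,\cdot\,,\xi)$ extends continuously to $x_0$. It follows that
\[
\lim_{x\to x_0}B_x(U(x),\xi)=\lim_{x\to x_0}\big(B_x(u,\xi)-d_0B_x(\xi,\xi)\big).
\]
For $x\in C$, Lemma \ref{lem:sign} and (\ref{eqn:moreau}) give $B_x(u,\xi)\le0$. Also $B_x(\xi,\xi)\ge0$, so this limit is nonpositive. The last term of (\ref{eqn:lower}) is strictly positive at $x_0$. This contradicts (\ref{eqn:upper}), and so $d=0$ on $\Cb$.
\end{proof}

\subsection{Monotone hypergeometric functions}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Let $\lambda\in\Cb$. The function $x\mapsto F_{k,\lambda}(x)$ is
\begin{enumerate}
\item $W$-convex if and only if $\lambda-\rho\in\Cb$;
\item $W$-concave if and only if $\rho-\lambda\in\Cb$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\pm(\lambda-\rho)\in\Cb$, then (\ref{eqn:gradient}) and Theorem \ref{thm:kernel} show that $\pm\nabla F_\lambda$ maps $\Cb$ into $\Cb$. Hence $\pm F_\lambda$ is $W$-convex.

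Conversely, fix $i$ and choose $y\in C$ with $y+\alpha_i\in C$. Then $s(y+\alpha_i)\succeq sy$ for $s>0$, and (F3) gives
\[
\lim_{s\to\infty}\frac1s\log\frac{F_\lambda(s(y+\alpha_i))}{F_\lambda(sy)}=\langle\lambda-\rho,\alpha_i\rangle .
\]
The limit is nonnegative if $F_\lambda$ is $W$-convex, and nonpositive if $F_\lambda$ is $W$-concave.
\end{proof}

\begin{remark}\normalfont
The parameters in (ii) form the parallelepiped $0\le\langle\lambda,\alpha_i\rangle\le\langle\rho,\alpha_i\rangle$. For split real groups, this is the fundamental parallelepiped that arises in the study of the unitary dual \cite{DMB}. It meets the cone in (i) only at $\lambda=\rho$, where $F_\lambda\equiv1$. Theorem \ref{thm:kernel} also gives information about the remaining dominant parameters. It shows that on $\Cb$, each derivative $\partial_{\alpha_i}\log F_\lambda$ is a combination of the numbers $\langle\lambda-\rho,\alpha_j\rangle$ with bounded nonnegative coefficients.
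\end{remark}

\subsection{Application to symmetric spaces}

Let $G/K$ be a Riemannian symmetric space of non-compact type, with restricted root system $\Psi\subset\mathfrak a$ and root multiplicities $m_\alpha$. Take $\Phi=2\Psi$ and $k_{2\alpha}=m_\alpha/2$. Then $F_{k,\lambda}(x)=\varphi_\lambda(e^x)$, where $\varphi_\lambda$ is the positive spherical function with parameter $\lambda\in\mathfrak a$, indexed so that $\varphi_\rho\equiv1$ \cite{HS}. For $g\in Ke^xK$ and $h\in Ke^yK$, write $g\succeq h$ if $x\succeq y$. Theorem \ref{thm:main} then takes the following form.

\begin{corollary}\label{cor:symspace}
For dominant $\lambda$, the following are equivalent:
\begin{enumerate}
\item $\rho-\lambda$ is dominant,
\item $\varphi_\lambda(g)\le\varphi_\lambda(h)$ whenever $g\succeq h$.
\end{enumerate}
In particular, (ii) holds for Harish-Chandra's function $\Xi=\varphi_0$. The opposite inequality holds for all $g\succeq h$ if and only if $\lambda-\rho$ is dominant.\footnote{On a symmetric space, sufficiency in this last statement can also be deduced from the convexity of Busemann functions.}
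\end{corollary}

\begin{example}\normalfont
Let $X$ be a uniformly random real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with eigenvalues $e^{x_1},\dots,e^{x_N}$. Let $\Delta_j(X)$ be its leading principal minor of size $j$. For $s_1,\dots,s_{N-1}\ge-\beta/2$, consider
\[
I_s(x)=\E\prod_{j=1}^{N-1}\Delta_j(X)^{s_j}.
\]
On the hyperplane $\sum_ix_i=0$, this is Harish-Chandra's integral for $F_{k,\lambda}$ in type $A_{N-1}$, with $k=\beta/2$ and $\lambda_j-\lambda_{j+1}=s_j+\beta/2$. Thus $I_s$ is Schur-convex exactly when all $s_j\ge0$, and Schur-concave exactly when all $s_j\le0$.
\end{example}

\section{Macdonald polynomials of arbitrary type}
\label{sec:conjecture}

Theorems \ref{thm:macdonald} and \ref{thm:main} suggest a statement for all Macdonald polynomials. We formulate it here and prove it in two cases for every root system.

Let $\Phi$ be reduced and irreducible, with weight lattice $P$ and dominant weights $P^+$. Order $P^+$ by declaring $\lambda\ge\mu$ if $\lambda-\mu$ is a sum of positive roots. Fix $q\in[0,1)$ and $W$-invariant parameters $t_\alpha=e^{-\kappa_\alpha}\in(0,1)$. Let $P_\lambda$ be the Macdonald polynomials for the weight $\prod_{\alpha\in\Phi}(e^\alpha;q)_\infty/(t_\alpha e^\alpha;q)_\infty$ \cite{Mac2}, regarded as exponential polynomials on $V$. In this section we set
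\[
\rho=\frac12\sum_{\alpha\in\Phi^+}\kappa_\alpha\alpha^\vee,\qquad\Omega_\lambda(\xi)=\frac{P_\lambda(\xi)}{P_\lambda(\rho)}.
\]

\begin{conjecture}\label{conj}
Let $\xi\in\Cb$. The function $\lambda\mapsto\Omega_\lambda(\xi)$ on $P^+$ is
\begin{enumerate}
\item increasing if and only if $\xi-\rho\in\Cb$;
\item decreasing if and only if $\rho-\xi\in\Cb$.
\end{enumerate}
\end{conjecture}

Theorem \ref{thm:macdonald} is the case $\Phi=A_{N-1}$ with $q>0$. The case of Weyl characters follows from our main result.

\begin{proposition}
Conjecture \ref{conj} holds when $t_\alpha=q$ for all $\alpha$.
\end{proposition}

\begin{proof}
Put $\kappa=-\log q$ and $\rho_0=\frac12\sum_{\alpha\in\Phi^+}\alpha$. For $\xi\in C$, the Weyl character formula shows that $\Omega_\lambda(\xi)$ is proportional, as a function of $\lambda$, to the value at $y=\lambda+\rho_0$ of
\[
\frac{\sum_{w\in W}\det(w)\,e^{\langle w\xi,y\rangle}}{\sum_{w\in W}\det(w)\,e^{\langle w\rho,y\rangle}}.
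\]
This function of $y$ is a multiple of the hypergeometric function $F_{1,\xi}$ for the root system $\kappa\Phi^\vee$ with all multiplicities equal to $1$. The Weyl vector of that system is $\rho$. Since $\Omega_0=1$, we obtain
\[
\Omega_\lambda(\xi)=\frac{F_{1,\xi}(\lambda+\rho_0)}{F_{1,\xi}(\rho_0)},
\]
and this extends to $\xi\in\Cb$ by continuity. Sufficiency now follows from Theorem \ref{thm:main}. By (F3),
\begin{equation}\label{eqn:growth}
\lim_{n\to\infty}\frac1n\log\Omega_{n\lambda}(\xi)=\langle\xi-\rho,\lambda\rangle .
\end{equation}
Comparing dominant weights $\lambda$ and $\lambda+\alpha_i$ in (\ref{eqn:growth}) gives necessity.
\end{proof}

We next consider $q=0$. The $P_\lambda$ are then Hall--Littlewood polynomials. When all $t_\alpha$ equal $1/p$, the functions $\lambda\mapsto\Omega_\lambda(\xi)$ are spherical functions on a split $p$-adic group. We need three standard facts.

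First, Macdonald's formula \cite{Mac3,Mac2} states that for $\xi\in C$,
\begin{equation}\label{eqn:HL}
\Omega_\lambda(\xi)=\gamma\,e^{-\langle\lambda,\rho\rangle}\sum_{w\in W}e^{\langle\lambda,w\xi\rangle}\prod_{\alpha\in\Phi^+}\frac{1-t_\alpha e^{-\langle\alpha,w\xi\rangle}}{1-e^{-\langle\alpha,w\xi\rangle}},
\end{equation}
where $\gamma>0$ depends only on the $t_\alpha$. The quantity $e^{-\langle\lambda,\rho\rangle}P_\lambda(\rho)$ is positive and depends only on the stabilizer of $\lambda$.

Second, $P_\lambda$ has nonnegative coefficients in the monomials $e^\nu$ \cite{RY}, and the coefficient of $e^\lambda$ is $1$.

Third, let $\mathcal H$ be the Hecke algebra of the extended affine Weyl group $\widehat W=W\ltimes P$. It has a basis $\tau_w$, $w\in\widehat W$, which we normalize so that
\[
\tau_{s_i}\tau_w=\begin{cases}\tau_{s_iw},&s_iw>w,\\ t_i\tau_{s_iw}+(1-t_i)\tau_w,&s_iw<w,\end{cases}\qquad i=0,\dots,r.
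\]
Here $t_i=t_{\alpha_i}$ for $i\ge1$ and $t_0=t_\vartheta$, where $\vartheta$ is the dominant short root. Let $\mathbf e$ be the symmetrizing idempotent of the finite Hecke algebra. Let $\lambda(w)\in P^+$ index the double coset $WwW$. The Satake isomorphism says that $\mathbf e\tau_w\mathbf e\mapsto\Omega_{\lambda(w)}(\xi)$ is a character of the algebra $\mathbf e\mathcal H\mathbf e$ \cite{Mac3,Park}.

\begin{proposition}\label{prop:HL}
Conjecture \ref{conj} holds when $q=0$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:transfer} to $f_\xi(\lambda)=\Omega_\lambda(\xi)$. For $\xi\in C$, formula (\ref{eqn:HL}) gives the upper bound and the limit in hypothesis (i). The lower bound follows from $P_\lambda(\xi)\ge e^{\langle\lambda,\xi\rangle}$.

To construct a monotone operator, identify $\tau_w$ with the point mass at $w$, and put
\[
c_i=\frac{t_i+\tau_{s_i}}{1+t_i},\qquad i=0,\dots,r.
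\]
Left multiplication by $c_i$ is a Markov transition. It moves $w$ to $\max(w,s_iw)$ with probability $1/(1+t_i)$, and to $\min(w,s_iw)$ otherwise. By the lifting property, both maps preserve the Bruhat order. The probabilities do not depend on $w$, so this transition is monotone for the Bruhat order.

On the finite group $W$, the chain defined by $c_1\cdots c_r$ is irreducible and aperiodic, with stationary distribution $\mathbf e$. Hence $(c_1\cdots c_r)^n\to\mathbf e$, and left multiplication by $\mathbf e$ is monotone. So is left multiplication by $\mathbf ec_0\mathbf e$.

Given a function $f$ on $P^+$, let $\tilde f$ be the linear functional on $\mathcal H$ with $\tilde f(\tau_w)=f(\lambda(w))$. It is unchanged when its argument is multiplied by $\mathbf e$ on either side. Define
\[
Df(\lambda(w))=\tilde f(\mathbf ec_0\mathbf e\,\tau_w)=\tilde f(\mathbf ec_0\mathbf e\cdot\mathbf e\tau_w\mathbf e).
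\]
This is a well-defined Markov operator on $P^+$, because $\mathbf e\tau_w\mathbf e$ depends only on $\lambda(w)$. The order induced on double cosets by the Bruhat order is our order on $P^+$ \cite{Lus}. Therefore $D$ is monotone.

Since $\lambda(s_0)=\vartheta$, the Satake isomorphism gives $Df_\xi=E(\xi)f_\xi$ with
\[
E(\xi)=\frac{t_0+\Omega_\vartheta(\xi)}{1+t_0}=a\sum_{\beta\in W\vartheta}e^{\langle\beta,\xi\rangle}+b
\]
for constants $a>0$ and $b$. Pairing $\beta$ with $s_i\beta$ shows that $\partial_{\alpha_i}E>0$ on $C$. This is hypothesis (ii). Lemma \ref{lem:transfer} proves sufficiency for $\xi\in C$, and hence for $\xi\in\Cb$ by continuity.

For necessity, it is again enough to prove (\ref{eqn:growth}). For $\xi\in C$ it follows from hypothesis (i). For $\xi\in\Cb$, the bound $P_\lambda(\xi)\ge e^{\langle\lambda,\xi\rangle}$ still holds. The exponents of $P_\lambda$ have length at most $|\lambda|$, so $P_\lambda(\xi)\le e^{|\lambda||\xi-\xi'|}P_\lambda(\xi')$ for every $\xi'\in C$. Applying these two bounds to $n\lambda$, letting $n\to\infty$, and then letting $\xi'\to\xi$ gives (\ref{eqn:growth}).
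\end{proof}

\begin{remark}\normalfont
For $q>0$, the analogues of the transitions $c_i$ have probabilities that depend on the position, and they need not be monotone individually. In type $A$ this difficulty is avoided in (\ref{eqn:flux}), by passing to the complementary sum of Pieri coefficients. We do not know a substitute for that step for general root systems.
\end{remark}

\end{document}
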